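\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[T1]{fontenc}
\usepackage{indentfirst}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\ff}{{\mathcal F}}

\newtheorem{prob}{Problem}
\newtheorem{cor}{Corollary}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}

\title{On sparse random subhypergraphs of Kneser hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
The Kneser hypergraph $KG^r_{n,k}$ has the $k$-subsets of $[n]$ as vertices and the $r$-tuples of pairwise disjoint sets as edges. Alon, Frankl and Lov\'asz proved that its chromatic number is $\lceil (n-r(k-1))/(r-1)\rceil$. We show that for every $r\ge3$ and large $k$ much more is true: in any coloring with fewer colors, some color class spans a subhypergraph of minimum degree $2^{\Omega(rk)}$. It follows that, if each edge is kept independently with probability $p$, then w.h.p. the chromatic number does not change at all, even when $p$ is exponentially small in $k$. For fixed $r\ge 3$ the threshold is $p=e^{-\Theta(k)}\ln n$. Both statements are false for Kneser graphs. For fixed $k$ and $p=1/2$ we determine the order of the drop in the chromatic number, which closes a gap left by Kiselev and Kupavskii.
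\end{abstract}

\section{Introduction}

The subject of this paper is the Kneser hypergraph $KG^r_{n,k}$, where $n\ge rk$. Its vertices are the $k$-subsets of $[n]=\{1,\ldots,n\}$, and $r$ of them form an edge if they are pairwise disjoint. A coloring of the vertices is proper if no edge is monochromatic. For $r=2$ this is the Kneser graph $KG_{n,k}$, whose chromatic number was found by Lov\'asz \cite{Lov}. Alon, Frankl and Lov\'asz \cite{AFL}, confirming a conjecture of Erd\H os, proved that for all $r\ge2$
\begin{equation}\label{afl}
\chi(KG^r_{n,k})=\left\lceil\frac{n-r(k-1)}{r-1}\right\rceil .
\end{equation}

Let $KG^r_{n,k}(p)$ be the random hypergraph that keeps each edge of $KG^r_{n,k}$ independently with probability $p$. For $r=2$, the stability of the independence number in this model was studied in \cite{BNR,BBN}. Kupavskii \cite{Kup} began the study of the chromatic number. He showed that for graphs it often drops by at most a constant, asked whether it can stay exactly the same, and asked what happens for hypergraphs.

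The hypergraph question was taken up by Alishahi and Hajiabolhassan \cite{AH} and by Kupavskii \cite{Kup2}. They give conditions under which $\chi(KG^r_{n,k}(p))\ge\chi(KG^r_{n,k+l})$ for some $l\ge1$. For example, by \cite{Kup2} this holds for fixed $p$ and $r\ge3$, a suitable constant $l$, and $k$ at least polylogarithmic in $n$. Both papers pass to $(k+l)$-sets and color each of them with the most frequent color among its $k$-subsets. This step always costs at least one color, so it cannot give the exact value. For fixed $k$, $r\ge3$ and $p=1/2$, the difference $\frac n{r-1}-\chi(KG^r_{n,k}(p))$ is at most of order $(\ln n)^{1/\alpha}$, where $\alpha=r(k-1)-\frac{2r-1}{r-1}$ \cite{Kup2}. Kiselev and Kupavskii \cite{KK} showed that it is at least of order $(\ln n)^{1/(r(k-1))}$.

We prove that for all $r\ge3$ the exact value (\ref{afl}) survives, and that it survives even if all but an exponentially small fraction of the edges are deleted. We deduce this from a deterministic strengthening of (\ref{afl}). The main difficulty is the case of prime $r$, in particular $r=3$. We also show that the exponent from \cite{KK} is the correct one for fixed $k$.

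Other robust forms of (\ref{afl}) were recently obtained in \cite{GGMS,LTWY}. There $k$ and the number of colors are fixed, and one deletes vertices of $KG^r_{n,k}$ rather than edges.

\section{The main theorem and its corollaries}

Our main result is the following.

\begin{thm}\label{main}
There are absolute constants $\gamma,C>0$ with the following property. Let $r\ge3$, $k\ge C\ln r$ and $n\ge rk$. If the vertices of $KG^r_{n,k}$ are colored with fewer than $\chi(KG^r_{n,k})$ colors, then some color class spans a nonempty subhypergraph of minimum degree at least $2^{\gamma rk}$.
\end{thm}

\textbf{Remark 1.} The bound is best possible up to a factor $O(\ln r)$ in the exponent. Put $\chi=\chi(KG^r_{n,k})$ and $w=n-(r-1)(\chi-2)$, so that $rk\le w\le rk+r-2$. Choose a $w$-set $W$ and split $[n]\setminus W$ into $\chi-2$ groups of size $r-1$. Color each $k$-set by the first group that it meets, and give one more color to the subsets of $W$. This uses $\chi-1$ colors. All monochromatic edges lie inside $W$, so there are at most $(r+1)^w$ of them. For $r=2$ they form a matching, and thus Theorem \ref{main} fails for graphs.\\

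\textbf{Remark 2.} The proof gives $\gamma=10^{-6}$, which we do not optimize. In the probabilistic statements $r$ is fixed, while $k$ and $p$ may depend on $n$. The abbreviation w.h.p. stands for ``with probability tending to $1$ as $n\to\infty$''.\\

The first corollary locates the threshold for the Alon--Frankl--Lov\'asz theorem.

\begin{cor}\label{cor1}
Fix $r\ge3$ and let $n\ge rk$.\\
1. If $1\ge p\ge 2^{-\gamma rk/2}\ln n$, then w.h.p. $\chi(KG^r_{n,k}(p))=\chi(KG^r_{n,k})$.\\
2. If $p\le\min\{1/2,\ (r+1)^{-2rk}\ln n\}$, then w.h.p. $\chi(KG^r_{n,k}(p))<\chi(KG^r_{n,k})$.
\end{cor}

\begin{proof}
In the first part the assumption forces $k\to\infty$, so Theorem \ref{main} applies. It shows that, if the chromatic number drops, then for some $s\ge1$ there is an independent $s$-set of vertices in $KG^r_{n,k}(p)$ that spans at least $2^{\gamma rk}s/r$ edges of $KG^r_{n,k}$. For large $n$ we have $p2^{\gamma rk}/r\ge2k\ln n$. Hence the probability of this event is at most $\sum_{s\ge1}n^{ks}n^{-2ks}=o(1)$.

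For the second part, by Remark 1 it suffices to find a $w$-set containing no edge of $KG^r_{n,k}(p)$. A $w$-set contains $R\le(r+1)^{rk+r-2}$ edges of $KG^r_{n,k}$, and $pR\le\frac1{16}\ln n$. If $n\ge w^2$, take $\lfloor\sqrt n\rfloor$ disjoint $w$-sets. Each of them, independently, keeps no edge with probability $(1-p)^R\ge e^{-2pR}\ge n^{-1/8}$, so w.h.p. one of them works. If $n<w^2$, then $k\to\infty$ and $pR\le2(r+1)^{r-rk}\ln w\to0$, so any fixed $w$-set works w.h.p.
\end{proof}

Substituting, we get the following two special cases.

\begin{cor}\label{cor2}
Fix $r\ge3$.\\
1. Let $k/\ln\ln n\to\infty$. Then w.h.p. the chromatic number is preserved if $p\ge2^{-\gamma rk/3}$, and w.h.p. it drops if $p\le(r+1)^{-2rk}$.\\
2. Let $p=1/2$. There are constants $c_1,c_2>0$, depending on $r$, such that w.h.p. the chromatic number is preserved if $k\ge c_2\ln\ln n$, and w.h.p. it drops if $k\le c_1\ln\ln n$.
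\end{cor}

Graphs behave very differently. Let $n>2k$, $k\to\infty$ and $p\le\frac1{3(k+1)}$. The graph $KG_{2k+1,k}$ is $(k+1)$-regular, has at most $4^k$ vertices, and has no odd cycle shorter than $2k+1$. So the expected number of odd cycles in $KG_{2k+1,k}(p)$ is at most $4^k\sum_{l>2k}3^{-l}=o(1)$. Thus w.h.p. $\chi(KG_{n,k}(p))\le(n-2k-1)+2<\chi(KG_{n,k})$, although $p$ may be as large as $\Omega(1/k)$.

Our second theorem deals with constant $k$.

\begin{thm}\label{fixed}
For fixed $r\ge3$ and $k\ge2$, w.h.p.
$$\chi(KG^r_{n,k}(1/2))=\frac n{r-1}-\Theta\Bigl((\ln n)^{\frac1{r(k-1)}}\Bigr).$$
\end{thm}

The upper bound on the chromatic number here is due to Kiselev and Kupavskii \cite{KK}. We prove the lower bound in Section \ref{secfixed}.

\section{Proof of Theorem 1}

Let $t$ be the number of colors. By (\ref{afl}), the assumption of the theorem reads
\begin{equation}\label{few}
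n\ge r(k-1)+(r-1)t+1.
\end{equation}
The proof has three parts. The first reduces the problem to a ground set of size polynomial in $r$ and $k$. For graphs, a reduction of this kind appears in \cite{KK}.

The second part is topological. It follows the usual test map approach to (\ref{afl}) (see \cite{Mat,Zie}), but our test map is random. Averaging over random choices was used before to count Tverberg partitions \cite{VZ} and monochromatic edges in Kneser graphs \cite{KK}. We find almost $2^{rk}$ places where two monochromatic edges nearly coincide but disagree on which vertex is marked.

The third part shows that, if no color class has a dense subhypergraph, then for a suitable marking there are not many more than $\binom{rk}{k}$ such places. For $r\ge3$ the two numbers are exponentially far apart.

\subsection{Shrinking the ground set}

Call a nonempty family of $k$-sets \emph{spread} if each point lies in at most a $\frac1{4rk}$ fraction of its members. Call it a \emph{wide star} with center $x$ if all its members contain $x$, and each other point lies in at most a $\frac1{4rk}$ fraction of them.

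\begin{lem}\label{greedy}
Let $k\ge2$.\\
1. Each member of a spread family $\ff$ lies in at least $(|\ff|/2)^{r-1}/(r-1)!$ edges spanned by $\ff$.\\
2. Let $\mathcal S_1,\ldots,\mathcal S_{r-1}$ be wide stars of size at least $\sigma$ with distinct centers, and let $A$ be a $k$-set containing no center. Consider the edges $\{A,B_1,\ldots,B_{r-1}\}$ in which $B_i\in\mathcal S_i$ and $B_i$ contains only its own center. There are at least $(\sigma/2)^{r-1}$ of them, and they form a hypergraph of minimum degree at least $(\sigma/2)^{r-2}$.
\end{lem}

\begin{proof}
Choose the missing sets of an edge one at a time. Each new set has to avoid at most $2rk$ points, and in the second part its own center is not among them. This excludes at most half of the family.
\end{proof}

\begin{lem}\label{shrink}
Let $r\ge3$, $k\ge2$, $n\ge(2rk)^4$, and color $\binom{[n]}k$ with $t\le n/(r-1)$ colors. Then either there is a monochromatic subhypergraph of minimum degree at least $2^{rk/3}$, or there are $r-1$ points that together meet all sets of some color.
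\end{lem}

\begin{proof}
Suppose that there is no such subhypergraph. Take any $Y\subset[n]$ with $y=|Y|\ge n/r$, and let $\ff$ be the largest color class in $\binom Yk$. Put $\sigma=\binom yk/(4rkn)$. Then $|\ff|\ge4rk\sigma$, and, since $y/k\ge16r^3k^3$,
$$\frac\sigma2\ge\frac{(y/k)^{k-1}}{8r^2k^2}\ge r2^k.$$
By the first part of Lemma \ref{greedy}, $\ff$ is not spread. So some point $x\in Y$ lies in at least $\sigma$ members of $\ff$. These members form a wide star, because any other point lies in at most $\binom{y-2}{k-2}$ of them, and
$$\binom{y-2}{k-2}\le\frac{k^2}{y^2}\binom yk\le\frac{4r^3k^3}n\,\sigma\le\frac\sigma{4rk}.$$

Start with $Y=[n]$, find such a star, delete its center from $Y$, and repeat. We can make $(r-2)t+1$ steps, since before each of them $|Y|\ge n-(r-2)t\ge n/(r-1)$. Some color then has $r-1$ wide stars with distinct centers, each of size at least $2^{k+1}$. If a set of this color avoided all the centers, Lemma \ref{greedy} would give a monochromatic subhypergraph of minimum degree at least $2^{(r-2)k}\ge2^{rk/3}$.
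\end{proof}

\subsection{The topological part}

In this subsection $r$ is a prime, and $r=2$ is allowed. We assume $k\ge10^5$ and put
$$b=\lfloor k/10^5\rfloor,\qquad \Lambda=\sum_{j\le26rb}\binom{rk}j\le2^{0.004rk}.$$
The inequality is the usual entropy bound for sums of binomial coefficients.

A \emph{pattern} is a subset of $[n]\times\Z_r$ whose elements have distinct first coordinates. An \emph{ordered edge} $(A_i)_{i\in\Z_r}$ is identified with the pattern $\{(v,i):v\in A_i\}$. Suppose that one vertex is marked in each monochromatic edge. For an ordered monochromatic edge $e$, let $\ell(e)\in\Z_r$ be the index of its marked vertex.

We call a coloring with $t$ colors \emph{thick} if there are a color and $r$ disjoint subsets of $[n]$, each containing at least $2^b/t$ sets of this color.

\begin{lem}\label{top}
Assume (\ref{few}). Take a coloring of $\binom{[n]}k$ with $t$ colors that is not thick, and any marking. Let $\mathcal B$ be a family of patterns, each of size at most $rk$, with the following property: whenever $e,e'$ are ordered monochromatic edges with $\ell(e)\ne\ell(e')$ and $|e\setminus e'|\le8rb$, the pattern $e\cap e'$ is contained in a member of $\mathcal B$. Then $|\mathcal B|\ge2^{rk-1}/\Lambda$.
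\end{lem}

We use two classical results.

\emph{Dold's theorem} \cite{Dold} (see also \cite{Mat}): there is no continuous equivariant map from a $d$-connected $\Z_r$-space to a finite free $\Z_r$-complex of dimension at most $d$.

\emph{Wendel's theorem} \cite{Wen}: take $s>d$ independent random vectors in $\R^d$, each distributed symmetrically about the origin, such that almost surely any $d$ of them are linearly independent. Then their convex hull contains the origin with probability $2^{1-s}\sum_{j\le s-1-d}\binom{s-1}j$.

\begin{proof}[Proof of Lemma \ref{top}]
Put $N=r(k-1)$ and $M=r(k+b)$. Write $N-1=2D+m$ with $m\in\{r-1,r\}$, so that $2D+1\ge rk-2r$. Let $\omega=e^{2\pi\sqrt{-1}/r}$.

Choose $\xi_1,\ldots,\xi_n$ independently and uniformly on the unit circle. For $d\le D$ put
$$a_d(v,i)=\omega^i\xi_v\,(1,v,\ldots,v^{d-1})\in\C^d=\R^{2d}.$$
Almost surely, for every $d\le D$ and every pattern of size $2d$, the corresponding vectors $a_d(v,i)$ are linearly independent over $\R$. Indeed, their determinant is an analytic function of the arguments of the $\xi_v$. It is not identically zero: if $d$ of the factors $\omega^i\xi_v$ equal $1$ and the other $d$ equal $\sqrt{-1}$, it is, up to sign, a product of two Vandermonde determinants. Until Step 4 we fix $\xi$ with this independence property.

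\medskip
\textbf{Step 1. The test map.}
Let $\mathcal R=\{\rho\omega^i:\rho\ge0,\ i\in\Z_r\}$ be a union of $r$ rays, and let
$$X=\{u\in\mathcal R^n:\max_v|u_v|=1\}.$$
The group $\Z_r$ acts on $X$ by multiplication by $\omega$. The space $X$ is homeomorphic to the join of $n$ copies of $\Z_r$, and so it is $(n-2)$-connected.

For $x\in\mathcal R^n$ put $H(x)=\sum_v\xi_vx_v(1,v,\ldots,v^{D-1})\in\C^D$. By the choice of $\xi$,
\begin{equation}\label{supp}
\text{if $x\ne0$ and $H(x)=0$, then $x$ has at least $2D+1$ nonzero coordinates.}
\end{equation}
By compactness there is $\kappa\in(0,1]$ such that, if in addition $\frac12\le\max_v|x_v|\le1$, then at least $2D+1$ coordinates have modulus at least $\kappa$. Put $\epsilon=\kappa/4$ and choose $L$ with $(1+\epsilon)^L\ge t\binom nk$.

To a point $u\in X$ we associate the following objects.
\begin{itemize}
\item The \emph{parts} $V_i=\{v:u_v=|u_v|\omega^i\ne0\}$, $i\in\Z_r$.
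\item The moduli $w_1\ge w_2\ge\ldots$ of the coordinates of $u$, padded with zeros, and the level $\theta=w_M$.
\item The vector $x\in\mathcal R^n$ obtained by reducing each modulus $|u_v|$ to $\max(|u_v|-\theta,0)$ along its ray. Its pattern is $S(u)=\{(v,i):v\in V_i,\ |u_v|>\theta\}$. Note that $|S(u)|<M$.
\item The $k$-th largest modulus $\tau_i$ in the part $V_i$, with $\tau_i=0$ if $|V_i|<k$.
\item If $\tau_i>0$, the probability distribution $\mu_i$ on $\binom{V_i}k$ with $\mu_i(A)$ proportional to $\prod_{v\in A}|u_v|^L$.
\end{itemize}
Let $g_i\in\R^t$ be $\tau_i$ times the distribution of the color of a $\mu_i$-random set, and let $q_i=\tau_i\max_A\mu_i(A)$. If $\tau_i=0$, put $g_i=0$ and $q_i=0$. The functions $w_l$, $x$, $\tau_i$, $g_i$ and $q_i$ are continuous on $X$.

The test map is $\Phi=(\Phi_1,\Phi_2,\Phi_3)$. Its first component is $\Phi_1=(g_i-\frac1r\sum_jg_j)_{i\in\Z_r}$. It takes values in a space $U$ of dimension $(r-1)t$, on which $\Z_r$ acts by cyclic shifts. The second component is $\Phi_2=H(x)\in\C^D$. The third component takes values in $\mathcal R^m$, and its $j$-th coordinate is defined in two cases.

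If $\theta\le\frac12$, this coordinate is $(1-2\theta)(w_{2D+j}-w_{2D+j+1})\,\omega^i$. Here we take the $2D+j$ positions $v$ with the largest moduli, and $V_i$ is the part containing the leftmost of them.

If $\theta\ge\frac12$, let $q_{(1)}\ge\ldots\ge q_{(r)}$ be the numbers $q_i$ in decreasing order. For $j\le r-1$ the coordinate is $(2\theta-1)(q_{(j)}-q_{(j+1)})\,\omega^i$. Here $i$ is the average, taken in the field $\Z_r$, of the indices of the $j$ largest of the $q$'s. For $j=r$ the coordinate is $0$.

In both cases $i$ is well defined and locally constant whenever the factor in front of $\omega^i$ is nonzero. Both formulas give $0$ at $\theta=\frac12$. Thus $\Phi$ is continuous and equivariant.

Let $Z=\Phi^{-1}(0)$. We claim that
\begin{equation}\label{nolabel}
\text{there is no continuous equivariant map }\lambda:Z\to\Z_r.
\end{equation}
Otherwise the compact sets $Z_i=\lambda^{-1}(i)$ are at pairwise distances greater than $2\eta$ for some $\eta>0$. Put $\Phi_4(u)=\sum_i\max(\eta-\mathrm{dist}(u,Z_i),0)\,\omega^i\in\mathcal R$, or $\Phi_4=0$ if $Z$ is empty. The map $(\Phi,\Phi_4)$ has no zeros. After normalization it sends $X$ equivariantly to the set of unit vectors in $U\times\C^D\times\mathcal R^{m+1}$. Since $r$ is prime, this set is a free $\Z_r$-complex. Its dimension is $(r-1)t+N-1$, which is at most $n-2$ by (\ref{few}). This contradicts Dold's theorem.

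\medskip
\textbf{Step 2. The zeros.}
Let $u\in Z$. As $\Phi_1(u)=0$, all $\tau_i$ are equal to one number $\tau$. If $\tau>0$, then all $\mu_i$ induce the same distribution on the colors. We say that an ordered monochromatic edge $e$ is \emph{close} to $u$ if $|S(u)\setminus e|\le3rb$. We prove the following three statements.
\begin{itemize}
\item[(a)] We have $x\ne0$. Hence $|S(u)|\ge2D+1$ by (\ref{supp}).
\item[(b)] If $\tau=0$, then $|S(u)|=N$.
\item[(c)] If $\tau>0$, then some edge is close to $u$.
\end{itemize}

\emph{Case 1: $\tau=0$.} Each part has at most $k-1$ elements. So $w_{N+1}=0$, $\theta=0$ and $x=u\ne0$. By (\ref{supp}) we have $w_{2D+1}>0$, and $\Phi_3(u)=0$ gives $w_{2D+1}=\ldots=w_N$. Thus $|S(u)|=N$.

\emph{Case 2: $\tau>0$ and $\theta\le\frac12$.} Here $\max_v|x_v|\ge\frac12$, so at least $2D+1$ coordinates of $u$ have modulus at least $\theta+\kappa$. Take a color of probability at least $1/t$. For each $i$ choose $A_i\subset V_i$ of this color with $\mu_i(A_i)\ge1/(t\binom nk)$, and put $e=(A_i)_i$.

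Compare $A_i$ with the sets obtained from it by exchanging one element. By the choice of $L$, we get $|u_{v'}|\le(1+\epsilon)|u_v|$ for all $v\in A_i$ and $v'\in V_i\setminus A_i$. Hence all moduli on $A_i$ are at least $\tau/(1+\epsilon)$, and all moduli on $V_i\setminus A_i$ are at most $(1+\epsilon)\tau$.

If $\theta<\tau/(1+\epsilon)$, then $e\subset S(u)$ and $|S(u)\setminus e|<M-rk=rb$. Otherwise all moduli outside $e$ are at most $(1+\epsilon)^2\theta<\theta+\kappa$. Then $|S(u)\cap e|\ge2D+1$, and $|S(u)\setminus e|<M-(rk-2r)\le3rb$.

\emph{Case 3: $\tau>0$ and $\theta>\frac12$.} Now $\Phi_3(u)=0$ means that all $q_i$ are equal. So $P=\max_A\mu_i(A)$ does not depend on $i$. A color of probability at least $1/t$ appears on at least $1/(tP)$ sets in each part. As the coloring is not thick, $P>2^{-b}$.

If $\theta=1$, then some part has $k+b$ coordinates of modulus $1$, which gives $P\le1/\binom{k+b}k\le2^{-b}$. Thus $\theta<1$ and $x\ne0$.

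Let $T_i$ consist of $k$ elements of $V_i$ with the largest moduli, so that $\mu_i(T_i)=P$. Consider $A\in\binom{V_i}k$ with $|T_i\setminus A|=j$. There are $\binom{2j}j\ge2^j$ ordered pairs $(B,B')$ of $k$-sets with $B\cap B'=A\cap T_i$ and $B\cup B'=A\cup T_i$. Each of them satisfies $\mu_i(B)\mu_i(B')=\mu_i(A)P$, and different sets $A$ give different pairs. Therefore
$$\sum_A2^{|T_i\setminus A|}\mu_i(A)\le1/P.$$
So the sets $A$ with $|T_i\setminus A|>2b$ have total measure at most $2^{-2b-1}/P<P$. The color of $T_0$ has probability at least $P$ under every $\mu_i$. Hence for each $i$ there is $A_i\subset V_i$ of this color with $|T_i\setminus A_i|\le2b$. Put $e=(A_i)_i$.

Let $T$ be the pattern of $(T_i)_i$. If $\theta\ge\tau$, then $S(u)\subset T$. If $\theta<\tau$, then $T\subset S(u)$ and $|S(u)\setminus T|<rb$. In both cases $|S(u)\setminus e|\le rb+2rb$. This proves (a)--(c).

\medskip
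\textbf{Step 3. Two edges with different marks.}
We claim that some $u\in Z$ has two close edges $e,e'$ with $\ell(e)\ne\ell(e')$. Suppose not. If $u\in Z$ has a close edge $e$, put $\lambda(u)=\ell(e)$. If it has none, put $\lambda(u)=i$, where $(v,i)$ is the element of $S(u)$ with the smallest $v$. The map $\lambda$ is well defined and equivariant.

We show that it is locally constant. Let $u'\in Z$ be sufficiently near to $u\in Z$. Then $S(u')\supset S(u)$, and $\tau(u')>0$ if $\tau(u)>0$. If some edge is close to $u'$, then it is close to $u$ as well, so $\lambda(u')=\lambda(u)$. If no edge is close to $u'$, then $\tau(u')=0$ by (c), and so $\tau(u)=0$. By (b) we get $S(u')=S(u)$. Since $\lambda(u)$ depends only on $S(u)$, again $\lambda(u')=\lambda(u)$. This contradicts (\ref{nolabel}) and proves the claim.

\medskip
\textbf{Step 4. Averaging.}
Take $u,e,e'$ from Step 3 and write $S=S(u)$. Then $|S\setminus(e\cap e')|\le6rb$, and by (a)
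$$|S\cap e\cap e'|\ge2D+1-6rb\ge rk-8rb>0.$$
In particular $|e\setminus e'|\le8rb$, so $e\cap e'\subset B$ for some $B\in\mathcal B$.

The equation $H(x)=0$ says that $\sum_{(v,i)\in S}|x_v|\omega^i\xi_vf(v)=0$ for every polynomial $f$ of degree less than $D$. Put $D_0=D-12rb>0$. We apply this to $f(z)=z^lQ(z)$ for $0\le l<D_0$, where
$$Q(z)=\prod_{(v,i)\in S\setminus(e\cap e')}(z-v)^2.$$
We obtain
$$\sum_{(v,i)\in S\cap e\cap e'}|x_v|\,Q(v)\,a_{D_0}(v,i)=0.$$
The sum is nonempty and its coefficients are positive. Thus, for almost every $\xi$, some $B\in\mathcal B$ satisfies $0\in\mathrm{conv}\{a_{D_0}(v,i):(v,i)\in B\}$.

The family $\mathcal B$ does not depend on $\xi$. Extend each of its members to a pattern of size exactly $rk$. Since $rk-1-2D_0\le2r+24rb\le26rb$, Wendel's theorem shows that a given member has the above property with probability at most $2^{1-rk}\Lambda$. Hence $1\le|\mathcal B|\,2^{1-rk}\Lambda$.
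\end{proof}

\subsection{Completing the proof}

Let $r\ge3$ and $b=\lfloor k/10^5\rfloor$. We choose $C$ so large that $k\ge C\ln r$ implies $(2rk)^4\le2^{b/3}$. Put $\Delta=2^{rb/4}$, which is at least $2^{\gamma rk}$ for $\gamma=10^{-6}$. Suppose that (\ref{few}) holds, but no monochromatic subhypergraph has minimum degree at least $\Delta$.

As long as $n\ge(2rk)^4$, Lemma \ref{shrink} allows us to delete $r-1$ points and one color. This preserves (\ref{few}). So we may assume that $t\le n\le2^{b/3}$.

\medskip
\textbf{Prime $r$.}
The coloring is not thick. Otherwise we would have a monochromatic complete $r$-partite subhypergraph of minimum degree at least $(2^b/t)^{r-1}\ge\Delta$.

Order each color class by repeatedly removing a vertex that has degree less than $\Delta$ among the remaining ones. We call the first vertex of a monochromatic edge its \emph{head}, and the set of the other $r-1$ vertices its \emph{tail}. Each vertex is the head of fewer than $\Delta$ edges. We mark the heads.

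We need the skew form of Bollob\'as' inequality, due to Frankl \cite{Fr} and Kalai \cite{Kal}. It concerns $a$-sets $A_1,\ldots,A_s$ and $a'$-sets $B_1,\ldots,B_s$ such that $A_i\cap B_i=\emptyset$ for all $i$ and $A_i\cap B_j\ne\emptyset$ for $i<j$. It states that $s\le\binom{a+a'}a$.

\begin{lem}\label{tails}
Let $K\subset[n]$, $|K|=k-a$. The monochromatic edges whose head contains $K$ have at most $t\Delta\binom{(r-1)k+a}a$ distinct tails.
\end{lem}

\begin{proof}
Fix a color, and let $\mathcal T$ be the set of such tails in this color. For each $f\in\mathcal T$ choose an edge with tail $f$ and head $A_f\supset K$. Let $B_f$ be the union of the sets in $f$.

Take $f_1\in\mathcal T$ for which $A_{f_1}$ is the earliest. Remove from $\mathcal T$ all $f$ with $A_{f_1}\cap B_f=\emptyset$, including $f_1$. The sets of each such $f$ come later than $A_f$, and hence later than $A_{f_1}$. So they form with $A_{f_1}$ an edge whose head is $A_{f_1}$, and we have removed fewer than $\Delta$ tails.

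Repeating this, we get $f_1,\ldots,f_s$ with $s\ge|\mathcal T|/\Delta$ and $A_{f_i}\cap B_{f_j}\ne\emptyset$ for $i<j$. The set $K$ is disjoint from every $B_f$. So the skew inequality applies to the pairs $(A_{f_i}\setminus K,B_{f_i})$ and gives $s\le\binom{(r-1)k+a}a$.
\end{proof}

Taking $K=\emptyset$, we see that at most $rt\Delta\binom{rk}k$ vertices belong to tails. Let $\mathcal B$ consist of all patterns obtained as follows.
\begin{itemize}
\item Choose a vertex $A'$ that belongs to some tail.
\item Choose $K\subset A'$ with $|A'\setminus K|\le8rb$. There are at most $\Lambda$ choices.
\item Choose the tail $f$ of a monochromatic edge whose head contains $K$. By Lemma \ref{tails} there are at most $t\Delta\Lambda$ choices.
\item Index $K$ and the $r-1$ sets of $f$ by the elements of $\Z_r$, in one of $r!$ ways.
\end{itemize}
This family has the property required in Lemma \ref{top}. Indeed, let $e=(A_j)_j$ and $e'=(A'_j)_j$ satisfy $|e\setminus e'|\le8rb$ and $i=\ell(e)\ne\ell(e')$. Then $A_i$ is the head of $e$, while $A'_i$ belongs to the tail of $e'$. Taking $A'=A'_i$, $K=A_i\cap A'_i$ and the tail of $e$, we get a member of $\mathcal B$ that contains $e\cap e'$.

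Lemma \ref{top} now gives
$$2^{rk-1}\le\Lambda|\mathcal B|\le r\cdot r!\,t^2\Delta^2\Lambda^3\binom{rk}k.$$
We have $r\cdot r!\,t^2\Delta^2\le2^{2rb}$ and $\Lambda^3\le2^{0.012rk}$. Since $r\ge3$, the entropy bound gives $\binom{rk}k\le2^{0.92rk}$. So the right-hand side is less than $2^{0.94rk}$, a contradiction.

\medskip
\textbf{Composite $r$.}
We adapt the reduction from \cite{AFL}. Write $r=r_1r_2$, where $r_1$ is prime and $r_2\ge2$, and put $k'=r_1(k-1)+(r_1-1)t+1$.

Consider the colored hypergraph $KG^{r_1}_{k',k}$ on any $k'$-subset of $[n]$. If its coloring is thick, it has at least $(2^b/t)^{r_1}$ monochromatic edges. If not, we apply Lemma \ref{top} with $r_1$ in place of $r$, taking for $\mathcal B$ the family of all ordered monochromatic edges. This gives at least $2^{0.99r_1k}/r_1!$ monochromatic edges. In both cases some color has at least $2^{r_1b/2}$ of them. We assign this color to the $k'$-set.

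Inequality (\ref{few}) is equivalent to $n\ge r_2(k'-1)+(r_2-1)t+1$. By (\ref{afl}) for $KG^{r_2}_{n,k'}$, there are $r_2$ pairwise disjoint $k'$-sets with the same assigned color. Choosing an $r_1$-edge of this color inside each of them, we get a monochromatic edge of $KG^r_{n,k}$. All such edges form a subhypergraph of minimum degree at least $2^{r_1b(r_2-1)/2}\ge\Delta$. This contradiction completes the proof of Theorem \ref{main}.\qed

\section{Proof of Theorem 2}\label{secfixed}

All constants in this section, except $K$, depend only on $r$ and $k$. Let $e(\ff)$ be the number of edges of $KG^r_{n,k}$ spanned by $\ff$. W.h.p. the following holds for every $Y\subset[n]$ with $y=|Y|\ge k$. If $\ff_1,\ff_2,\ldots\subset\binom Yk$ are pairwise disjoint families, each independent in $KG^r_{n,k}(1/2)$, and $f=\sum_i|\ff_i|$, then
\begin{equation}\label{ub}
\sum_ie(\ff_i)\le6k\,(y\ln n+f\ln y).
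\end{equation}
Indeed, for given $y$ and $f$ there are at most $n^yy^{2kf}$ such systems of families. A system that violates (\ref{ub}) consists of independent sets with probability at most $n^{-4ky}y^{-4kf}$, and the union bound applies.

Assume (\ref{ub}), and put $j=K(\ln n)^{1/(r(k-1))}$, where $K$ is a large constant. Suppose that $KG^r_{n,k}(1/2)$ is properly colored with at most $(n-j)/(r-1)$ colors. We maintain a set $Y\subset[n]$ and a set $\mathcal Q$ of colors, starting with $[n]$ and all the colors. A $k$-subset of $Y$ is \emph{lost} if its color is not in $\mathcal Q$. We keep two conditions:
$$(r-1)|\mathcal Q|\le|Y|-j,\qquad\text{at most $\eta j^k$ sets are lost.}$$
Here $\eta>0$ is so small that $2\eta j^k\le\binom{\lceil j/(r-1)\rceil}k$ for large $n$. We show that we can always remove one color from $\mathcal Q$ and $r-1$ points from $Y$ without violating these conditions. This is a contradiction, since $\mathcal Q$ is finite.

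\medskip
\textbf{Choosing the color.} Let $y=|Y|\ge j$, and take any $Y'\subset Y$ with $|Y'|\ge y/(r-1)$. At least half of the $k$-subsets of $Y'$ are not lost, and $|\mathcal Q|\le y$. So there are colors in $\mathcal Q$ whose classes $\ff_i$ in $\binom{Y'}k$ have size $\Omega(y^{k-1})$ each and $\Omega(y^k)$ in total.

If all these classes were spread, Lemma \ref{greedy} would give $\sum_ie(\ff_i)=\Omega(y^{r(k-1)+1})$. This contradicts (\ref{ub}) for large $K$ and $n$, because $y^{r(k-1)}\ge K^{r(k-1)}\ln n$ and $r(k-1)+1>k$. Hence some point of $Y'$ lies in $\Omega(y^{k-1})$ members of one class. These members form a wide star, as any two points lie in at most $y^{k-2}$ sets.

Start with $Y'=Y$ and repeatedly delete the center of such a star from $Y'$. As in Lemma \ref{shrink}, within $(r-2)|\mathcal Q|+1$ steps some color gets $r-1$ wide stars with distinct centers. We remove this color from $\mathcal Q$, and only these $r-1$ centers from $Y$. The first condition is preserved. The remaining $k$-subsets of $Y$ of this color are called its \emph{exceptions}. Every lost set is an exception of a removed color.

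\medskip
\textbf{Counting the exceptions.} Let $z$ be a power of two, and consider the colors removed so far at moments when $z/2<|Y|\le z$. Let $E_z$ be the total number of their exceptions. For each of these colors that has an exception, form the family consisting of its exceptions and its $r-1$ stars.

All these families live on one set of at most $z$ points. Their total size is $O(E_zz^{k-1})$. By Lemma \ref{greedy} they span $\Omega(E_zz^{(r-1)(k-1)})$ edges in total. So (\ref{ub}) gives
$$E_zz^{(r-1)(k-1)}=O\bigl(z\ln n+E_zz^{k-1}\ln z\bigr).$$
As $r\ge3$, the last term is negligible, and $E_z=O(z^{1-(r-1)(k-1)}\ln n)$. The exponent of $z$ is negative. Summing over $z\ge j$, we find that the number of lost sets is
$$O\bigl(j^{1-(r-1)(k-1)}\ln n\bigr)=O\bigl(K^{-r(k-1)}j^k\bigr).$$
For large $K$ this is at most $\eta j^k$, so the second condition is preserved as well. Thus w.h.p. $\chi(KG^r_{n,k}(1/2))>(n-j)/(r-1)$.\qed

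\section{Discussion}

For fixed $r\ge 3$ we have found the exponent in Theorem \ref{main}, and the one in the threshold, only up to a constant factor. In the example from Remark 1 the monochromatic degree is $(r-1)^{(r-1)k+o(k)}$.

\begin{prob}
Fix $r\ge3$. Does Theorem \ref{main} hold with $(r-1)^{(r-1)k-o(k)}$ in place of $2^{\gamma rk}$?
\end{prob}

A positive answer needs a different test map, since Wendel's theorem gives only a factor of two for each element of an edge.

Our theorems do not cover $r=2$. In that case $\binom{rk}k$ and $2^{rk}$ have the same exponential order, so the final count gives nothing. We have also seen that $p$ must then be at least of order $1/k$. It is natural to ask whether this is the only restriction.

\begin{prob}
Let $2k<n\le k^{O(1)}$ and $p\ge k^{-1+\epsilon}$ for a fixed $\epsilon>0$. Is it true that w.h.p. $\chi(KG_{n,k}(p))=n-2k+2$?
\end{prob}

\end{document}
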